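\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Walg}{\mathcal{W}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\param}{\mathfrak{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}
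\newcommand{\Prim}{\operatorname{Prim}}
\numberwithin{equation}{section}
\title[Injectivity in the Orbit method]{Covers of nilpotent orbits and injectivity in the Orbit method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev constructed a map from the coadjoint orbits of a semisimple group to primitive ideals, proved that it is injective in classical types, and expected the same in exceptional types. We show that injectivity fails in every exceptional type. On the union of the sheets through a nilpotent orbit, it fails exactly when that orbit is induced and has a nonabelian component group. We then correct the map. The new map is injective for all semisimple Lie algebras, and its image is the set of kernels of all quantizations of nilpotent covers. For classical Lie algebras we deduce that the variety of one-dimensional representations of a W-algebra is isomorphic to the Katsylo variety.
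\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The Orbit method map}
Let $\g$ be a complex semisimple Lie algebra, $G$ its adjoint group, and $\Prim(\g)$ the set of primitive ideals of $\U=U(\g)$. In \cite{L1}, Losev defined a map
$$\J:\g^*/G\rightarrow \Prim(\g)$$
as follows. The functions on a coadjoint orbit $\Omega$ form a filtered Poisson deformation of the algebra of functions on a cover of some nilpotent orbit $\Orb$. The filtered Poisson deformations of that algebra, \cite{N1,N2}, and its filtered quantizations, \cite{L1}, are classified by the same space. So $\Omega$ determines a quantization $\A$, and $\J(\Omega)$ is the kernel of the comoment map $\U\rightarrow\A$.

Let $Z(\Orb)$ be the union of the sheets containing $\Orb$, and let $A(\Orb)$ be the component group of the stabilizer in $G$ of a point of $\Orb$. The sets $Z(\Orb)$ partition $\g^*$, and $\J$ sends $Z(\Orb)/G$ to the set $\Prim_\Orb(\g)$ of primitive ideals with associated variety $\overline{\Orb}$. The proof of \cite[Theorem 5.3]{L1} shows that $\J$ is injective on $Z(\Orb)/G$ if $A(\Orb)$ is abelian. This covers the classical Lie algebras, and injectivity in the exceptional types is stated as an expectation in \cite[Section 1.3]{L1}. Topley, \cite{T}, later proved that in classical types the image of $\J$ consists of the ideals coming from one-dimensional representations of W-algebras.

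\subsection{Failure of injectivity}\label{SS_intro_failure}
There are twelve nilpotent orbits in simple Lie algebras with nonabelian $A(\Orb)$. One of them, $D_4(a_1)+A_1$ in $E_8$, is rigid. The other eleven are induced, see \cite{CM,So,dGE}:
\begin{equation}\label{eq:eleven}
\begin{array}{c|l}
G_2& G_2(a_1)\\
F_4& F_4(a_3)\\
E_6& D_4(a_1)\\
E_7& D_4(a_1),\ E_7(a_5)\\
E_8& D_4(a_1),\ E_7(a_5),\ E_8(a_7),\ E_8(b_6),\ E_8(a_6),\ E_8(b_5).
\end{array}
\end{equation}
Here $A(\Orb)$ is the symmetric group $\Sym_n$, with $n=4$ for $F_4(a_3)$, $n=5$ for $E_8(a_7)$, and $n=3$ otherwise.

Our first main result, Theorem \ref{Thm:fibers}, is that $\J$ fails to be injective on $Z(\Orb)/G$ for each of these eleven orbits. More precisely, exactly $n-1$ coadjoint orbits are sent to the kernel of the canonical quantization of the universal $G$-equivariant cover of $\Orb$. Hence \emph{$\J$ is injective if and only if $\g$ has no exceptional simple factor.}

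This disagrees with \cite[Remark 5.4]{L1}, which reports, without details, that injectivity was checked for most of the twelve orbits. For this reason Example \ref{Ex:G2} confirms the case of $G_2$ by an independent computation with central characters.

\subsection{An injective map}
Our second main result, Theorem \ref{Thm:corrected}, restores the Orbit method in all types. We construct a map $\J':\g^*/G\rightarrow\Prim(\g)$ such that
\begin{itemize}
\item $\J'$ is injective for every semisimple $\g$,
\item its image consists of the kernels of $\U\rightarrow\A$, where $\A$ runs over all filtered quantizations of all covers of nilpotent orbits,
\item it maps $Z(\Orb)/G$ homeomorphically onto a closed subset of $\Prim_\Orb(\g)$.
\end{itemize}
The ideal $\J'(\Omega)$ comes from a quantization of the same cover as $\J(\Omega)$. The only change is that the parameter is adjusted by terms of lower degree.

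The map $\J'$ is induced by an $A(\Orb)$-equivariant map from the Katsylo variety of $\Orb$ to the variety of one-dimensional representations of the W-algebra, Theorem \ref{Thm:Katsylo}. For classical $\g$, \cite[Theorem 1.1]{T} gives a dimension preserving bijection between the irreducible components of these two varieties. Combining our construction with Topley's description of the image of $\J$, we show that the varieties themselves are isomorphic, Corollary \ref{Cor:classical}.

\subsection{Ramification in codimension $2$}
Both results come from deciding when a deformation of a cover contains a deformation of a smaller cover. For Galois coverings this is a fixed point condition on the parameter, and it is the same for Poisson deformations and for quantizations. For other coverings the two conditions can differ. The reason is already visible for $\C^2\rightarrow\C^2/\{\pm1\}$: the even part of $\C[x,y]$ has parameter $0$, while the even part of the Weyl algebra has parameter $1/2$. We show that all discrepancies are of this kind and occur on two-dimensional slices, where they can be removed by a change of coordinates.

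The local shift was computed by Losev, Mason-Brown and Matvieievskyi, \cite[Section 5.2]{LMM}. Deformations of normal inclusions of Kleinian singularities were classified by Klyuev, \cite{Kl}. The idea of controlling quantized covers by the local fundamental groups of codimension $2$ leaves is taken from \cite{L3}. The relation between quantized covers and one-dimensional representations of W-algebras is developed in \cite{L4}, and the restriction functor was applied to universal quantizations in \cite{T}.

\subsection{Content of the paper}
In Section \ref{S_covers} we embed the parameter space of each cover both into the Katsylo variety and into the variety of one-dimensional representations. In Section \ref{S_slices} we use two-dimensional slices to find how the images of different parameter spaces meet. The key statement there is Proposition \ref{Prop:gluing}. The main theorems are stated and proved in Section \ref{S_orbit}.

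All constructions are compatible with direct sums, so from now on $\g$ is simple. Varieties are reduced and carry the Zariski topology.

\section{Deformations of nilpotent covers}\label{S_covers}
\subsection{Parameter spaces}
Let $X$ be a conical symplectic singularity with bracket of degree $-2$. For $t\in\{0,1\}$, a \emph{$t$-deformation} of $X$ means a filtered Poisson deformation of $\C[X]$ if $t=0$, and a filtered quantization of $\C[X]$ if $t=1$. Set $B(X):=\param/W$, where $\param=H^2(\tilde X^{reg},\C)$ for a $\Q$-factorial terminalization $\tilde X$, and $W$ is the Namikawa-Weyl group. The algebra $\C[B(X)]$ is a positively graded polynomial algebra. A morphism between such spaces is called \emph{filtered} if the pullback does not raise degrees. It then has an associated graded morphism.

We use the following results.
\begin{itemize}
\item[(D1)] The $t$-deformations of $X$ are classified by $B(X)$. They are the fibers of a $\C[B(X)]$-algebra $\A^t_X$, and $\gr\A^1_X=\A^0_X$. A graded Poisson deformation over a positively graded base is pulled back from $\A^0_X$ along a unique graded morphism. A filtered quantization of it is pulled back from $\A_X^1$ along a unique filtered morphism, whose associated graded is the former one. See \cite[Propositions 2.12 and 3.5, Corollary 2.13, Theorem 3.4]{L1}. Also, $T_0B(X)$ is the space of first order Poisson deformations of $X$, \cite{N1}.
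\item[(D2)] A reductive group $F$ of graded Poisson automorphisms of $X$ acts on $\A^0_X$ and on $\A^1_X$. The two resulting actions on $B(X)$ agree, and $F^\circ$ acts trivially. See \cite[Section 3.7, Proposition 3.21]{L1}.
\end{itemize}
The quantization with parameter $0$ is called \emph{canonical}. The automorphisms of a deformation that are trivial on $\C[X]$ form a unipotent group. So any two lifts of the action of a reductive group to a deformation are conjugate.

Set $D:=\Spec\C[\varepsilon]/(\varepsilon^2)$.

\begin{Lem}\label{Lem:trivial}
Let $X_D$ be a first order Poisson deformation of $X$, and let $U_D$ be its restriction to an open subset $U$ whose complement has codimension at least $2$. If there is an \'etale Poisson $D$-morphism from $U_D$ to a trivial deformation $U'\times D$, then $X_D$ is trivial.
\end{Lem}
\begin{proof}
The \'etale $U'$-scheme $U$ lifts uniquely to $U'\times D$, and a Poisson bracket lifts uniquely along an \'etale morphism. So $U_D\cong U\times D$. Since $X$ is normal, $\C[X]=\C[U]$, and therefore $\C[X_D]=\C[U_D]$.
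\end{proof}

\subsection{W-algebras and Katsylo varieties}
Fix a nilpotent orbit $\Orb\subset\g^*$ and $\chi\in\Orb$. Let $S$ be the Slodowy slice at $\chi$, with its contracting (Kazhdan) action of $\C^\times$. Let $Q$ be the centralizer in $G$ of the corresponding $\slf_2$-triple, so that $A:=A(\Orb)=Q/Q^\circ$. Let $\Walg$ be the W-algebra, a filtered quantization of $\C[S]$. We consider two $A$-varieties:
\begin{itemize}
\item the Katsylo variety $\E^0:=S\cap Z(\Orb)=\{x\in S\mid \dim Gx=\dim\Orb\}$,
\item the variety $\E^1$ of algebra homomorphisms $\Walg\rightarrow\C$.
\end{itemize}
We write $A_v$ for the stabilizer of $v\in\E^t$. We also set $\Walg^0:=\C[S]$ and $\Walg^1:=\Walg$. The following facts are known.
\begin{itemize}
\item[(W1)] The map $\E^0/A\rightarrow Z(\Orb)/G$ is bijective, \cite{Ka}. It is a homeomorphism for the quotient topologies, since $G\times S\rightarrow\g^*$ is smooth.
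\item[(W2)] There is an exact monoidal functor $\B\mapsto\B_\dagger$ from Harish-Chandra $\U$-bimodules to $Q$-equivariant $\Walg$-bimodules, with $\U_\dagger=\Walg$. A good filtration on $\B$ induces one on $\B_\dagger$, and $\gr\B_\dagger=(\gr\B)|_S$. On bimodules supported on $\overline\Orb$ the functor has a right adjoint $\bullet^\dagger$, which is compatible with filtrations and algebra structures. If $\A$ quantizes a cover of $\Orb$, then $\A\rightarrow(\A_\dagger)^\dagger$ is an isomorphism of filtered algebras. See \cite{L2} and \cite[Section 5.2]{L1}.
\item[(W3)] For $J\in\Prim_\Orb(\g)$, the maximal ideals of $\Walg$ containing $J_\dagger$ form one $A$-orbit. This identifies $\Prim_\Orb(\g)$ with the set of $A$-orbits of finite dimensional simple $\Walg$-modules, \cite[Section 1.2]{L2}. We write $J(v)$ for the ideal corresponding to $v\in\E^1$.
\end{itemize}
For a Poisson deformation $\A$ with a comoment map we set $\A_\dagger:=\A\otimes_{\C[\g^*]}\C[S]$, with the Kazhdan filtration. By transversality of $S$, we again have $\gr\A_\dagger=(\gr\A)|_S$.

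\subsection{The embeddings $\kappa^t_H$}
For a subgroup $H\subset A$, let $\Orb_H$ be the $G$-equivariant cover of $\Orb$ with fiber $A/H$ over $\chi$. Then $X_H:=\Spec\C[\Orb_H]$ is a conical symplectic singularity, \cite[Lemma 2.5]{L3}. We grade it so that $\g$ has degree $2$, and set $B_H:=B(X_H)$. The group $A$ acts on $X_1$ by deck transformations, and $X_H=X_1/H$. So $a\in A$ induces isomorphisms $X_H\rightarrow X_{aHa^{-1}}$ and $B_H\rightarrow B_{aHa^{-1}}$.

By the Levi-Malcev theorem, the comoment map $\g\rightarrow\C[X_H]$ lifts to $\A^t_{X_H}$, and two lifts to a given $t$-deformation differ by an automorphism of that deformation. Nothing below depends on the choice of a lift.

\begin{Prop}\label{Prop:kappa}
There are closed embeddings $\kappa^t_H:B_H\rightarrow\E^t$ with the following properties.
\begin{enumerate}
\item If $\A$ is the $t$-deformation of $X_H$ with parameter $p$, then $\A_\dagger=\C[A/H]$. The homomorphism $\Walg^t\rightarrow\A_\dagger$ followed by evaluation at $aH$ is the point $a\kappa^t_H(p)$. In particular, $H$ fixes $\kappa^t_H(p)$.
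\item For $t=1$, the kernel of $\U\rightarrow\A$ is $J(\kappa^1_H(p))$.
\item The pullback $\Walg\rightarrow\C[B_H]$ under $\kappa^1_H$ is filtered, and its associated graded is the pullback under $\kappa^0_H$.
\item $\kappa^t_{aHa^{-1}}(ap)=a\kappa^t_H(p)$ for all $a\in A$.
\item Let $x\in\E^0$ and $H=A_x$. Then $x=\kappa^0_H(p)$ for a unique $p$. The $0$-deformation with parameter $p$ is $\C[Gx]$, and $\J(Gx)=J(\kappa^1_H(p))$.
\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1}. Let $\mu:\Spec\A^0_{X_H}\rightarrow\g^*$ be the moment map. The algebra $\A^0_{X_H}$ is finite over $\C[\g^*\times B_H]$ by the graded Nakayama lemma. So the Kazhdan grading on $\C[\mu^{-1}(S)]$ is bounded below. This algebra is flat over $\C[B_H]$ because $G\times S\rightarrow\g^*$ is smooth. Its fiber at $0$ is $\C[A/H]$, placed in degree $0$. Therefore
\begin{equation}\label{eq:split}
\C[\mu^{-1}(S)]=\C[A/H]\otimes\C[B_H].
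\end{equation}
Define $\kappa^0_H:B_H\rightarrow S$ as the restriction of $\mu$ to the component labelled by the coset $H$.

Let $X_{H,p}$ be the fiber of $\Spec\A^0_{X_H}$ over $p$, and let $x=\kappa^0_H(p)$. The set $\mu(X_{H,p})$ is closed and irreducible of dimension $\dim\Orb$. It contains $Gx$, and any orbit meeting $S$ has dimension at least $\dim\Orb$. So $x\in\E^0$, and (\ref{eq:split}) shows that
\begin{equation}\label{eq:degree}
\mu:X_{H,p}\rightarrow\overline{Gx}\ \text{ is finite and surjective of degree }[A_x:H].
\end{equation}

{\it Step 2}. We show that $\kappa^0_H$ is a closed embedding. It is graded, so it suffices to show that $d_0\kappa^0_H$ is injective. Let $X_D$ be the first order deformation given by a vector in the kernel. By the definition of $\kappa^0_H$, there is a section $\sigma:D\rightarrow X_D$ through the base point of $\Orb_H$ such that $\mu\sigma$ is constant with value $\chi$. The action map $G\times D\rightarrow X_D$ defined by $\sigma$ is smooth, and its image is the restriction $U_D$ of $X_D$ to $\Orb_H$. Hence $\mu|_{U_D}$ factors through $\Orb$. We get an \'etale Poisson morphism $U_D\rightarrow\Orb\times D$, and the vector is zero by Lemma \ref{Lem:trivial}.

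{\it Step 3}. If $0\in\mu(X_{H,p})$, then $\kappa^0_H(p)$ is a nilpotent point of $\E^0$. So it equals $\chi$, and $p=0$. Thus $\mu^{-1}(0)$ is a point and $\mu$ is finite. It follows that $\A^1_{X_H}$ is a Harish-Chandra bimodule with a good filtration. By (W2), the algebra $(\A^1_{X_H})_\dagger$ has associated graded (\ref{eq:split}). Its degree $0$ part is $\C[A/H]$, and $\C[B_H]$ is central. Hence
\begin{equation}\label{eq:split_q}
(\A^1_{X_H})_\dagger=\C[A/H]\otimes\C[B_H].
\end{equation}
Evaluation at the coset $H$ gives a homomorphism $\Walg\rightarrow\C[B_H]$, which defines $\kappa^1_H$. Property (3) holds by construction, so this homomorphism is surjective.

We get (1) by specializing (\ref{eq:split}) and (\ref{eq:split_q}) and using $Q$-equivariance, and (4) follows from (1). The kernel of $\U\rightarrow\A$ is completely prime and has a central character, so it is primitive, see \cite[Section 5.3]{L1}. Now (2) follows from (1), exactness, and (W3).

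{\it Step 4}. By \cite[Theorem 4.4, Proposition 4.7, Section 5.3]{L1}, the birationally minimal induction datum of $Gx$ gives a cover $X_H$ and a parameter $p$ such that $X_{H,p}\rightarrow\overline{Gx}$ is birational. The ideal $\J(Gx)$ is defined as the kernel for the quantization with the same parameter $p$. By (W1) and (4), after conjugating $H$ we may assume that $\kappa^0_H(p)=x$. Then $H=A_x$ by (\ref{eq:degree}). Finally, $X_{H,p}$ is normal, and the complement of its open orbit $Gx$ has codimension at least $2$. This proves (5).
\end{proof}

\subsection{Subdeformations}
Let $H\subset H'\subset A$, and let $\A$ be a $t$-deformation of $X_H$. By an \emph{$H'$-subdeformation} we mean a subalgebra $\A'\subset\A$, Poisson if $t=0$, that contains the image of $\g$ and satisfies $\gr\A'=\C[X_{H'}]$.

\begin{Lem}\label{Lem:descent}
Let $p$ be the parameter of $\A$, and let $v=\kappa^t_H(p)$.
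\begin{enumerate}
\item If $\A$ has an $H'$-subdeformation with parameter $p'$, then $\kappa^t_{H'}(p')=v$.
\item $\A$ has an $A_v$-subdeformation.
\end{enumerate}
\end{Lem}
\begin{proof}
For (1), apply $\bullet_\dagger$ to $\A'\subset\A$. We prove (2).

Let $t=1$ and $H'=A_v$. The image of $\Walg\rightarrow\C[A/H]$ lies in $\C[A/H']$. So averaging over the fibers of $A/H\rightarrow A/H'$ is an idempotent endomorphism $\mathsf{e}$ of the $Q$-equivariant $\Walg$-bimodule $\A_\dagger$. By (W2), $\mathsf{e}^\dagger$ is a filtered idempotent endomorphism of the bimodule $\A$. Its image is the subalgebra $\A':=\C[A/H']^\dagger$. The endomorphism $\gr\mathsf{e}^\dagger$ of $\C[X_H]$ is $G$-equivariant and $\C[\g^*]$-linear, and it induces $\mathsf{e}$ on the fiber at $\chi$. So it is the averaging map onto $\C[X_{H'}]$. Since $\mathsf{e}^\dagger$ is idempotent, $\gr\A'$ is the image of $\gr\mathsf{e}^\dagger$, as required.

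Let $t=0$. The Rees algebra $R$ of $\A$ is a normal domain, finite over the image $R_0$ of $\C[\g^*][\hbar]$. Set $R':=R\cap\operatorname{Frac}(R_0)$. This is a graded $G$-stable Poisson subalgebra, and the normalized trace is an $R'$-linear retraction $R\rightarrow R'$. So $R'/(\hbar)$ is a subalgebra of $\C[X_H]$ that is a direct summand as an $R'/(\hbar)$-module. Hence it is normal. It is $G$-stable and contains $\C[\overline\Orb]$, so it equals $\C[X_{H'}]$ for some $H'\supset H$. Thus $R'/(\hbar-1)$ is an $H'$-subdeformation. Its moment map is birational onto $\overline{Gv}$, so $H'=A_v$ by (1) and (\ref{eq:degree}).
\end{proof}

\section{Two-dimensional slices}\label{S_slices}
\subsection{Pairs of Kleinian singularities}\label{SS_Klein}
Let $\hat\Gamma\subset\Gamma$ be finite subgroups of $\SL_2(\C)$, with $\hat\Gamma$ normal and possibly trivial. Set $\hat\Sigma:=\C^2/\hat\Gamma$, $\Sigma:=\C^2/\Gamma$ and $I:=\Gamma/\hat\Gamma$. Restrict $\A^t_{\hat\Sigma}$ to the affine space $B(\hat\Sigma)^I$ and take the $I$-invariants. By (D1) and (D2), the result is classified by a morphism
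$$\iota^t:B(\hat\Sigma)^I\rightarrow B(\Sigma).$$
Here $\iota^0$ is graded, $\iota^1$ is filtered, and $\gr\iota^1=\iota^0$. Both are natural with respect to isomorphisms of the covering $\hat\Sigma\rightarrow\Sigma$. If $I=1$, both are the identity.

We allow any positive grading for which the bracket has degree $-2$. For cyclic $\Gamma$ it may differ from the usual one by a rational multiple of the derivation $\{xy,\cdot\}$. This makes no difference. Indeed, the semisimple part of the bracket with a lift of $xy$ grades any deformation, and twisting the filtration by this grading changes neither the algebra nor its period.

Parts (1) and (2) of the next lemma are essentially contained in \cite{Kl}, and (3) in \cite[Section 5.2]{LMM}. Part (4) provides the correction used in Section \ref{S_orbit}.

\begin{Lem}\label{Lem:Klein}
The morphisms $\iota^t$ have the following properties.
\begin{enumerate}
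\item $\iota^t$ is a closed embedding.
\item Let $\A'$ and $\A$ be $t$-deformations of $\Sigma$ and $\hat\Sigma$ with parameters $q'$ and $q$. Suppose that the inclusion $\C[\Sigma]\subset\C[\hat\Sigma]$ lifts to a filtered homomorphism $\A'\rightarrow\A$, Poisson if $t=0$. Then $q$ is fixed by $I$, and $q'=\iota^t(q)$.
\item We have $\iota^0(0)=0$. If $I\neq1$, then $\iota^1(0)\neq0$.
\item Let $F$ be a reductive group acting on $\hat\Sigma$ by graded Poisson automorphisms that normalize $I$. There is an $F$-equivariant filtered automorphism $\phi$ of $B(\Sigma)$ such that $\gr\phi=\id$ and $\phi\circ\iota^0=\iota^1$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) A vector in $\ker d_0\iota^0$ gives an $I$-equivariant first order deformation of $\hat\Sigma$ whose quotient by $I$ is trivial. The quotient map is \'etale away from the origin, so the vector is zero by Lemma \ref{Lem:trivial}. Hence the pullback $\iota^{0*}$ is surjective, and so is $\iota^{1*}$.

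(2) Complete and localize the Rees algebras. We get graded formal deformations $\mathcal{D}'$ of $\Sigma\setminus\{0\}$ and $\mathcal{D}$ of $\hat\Sigma\setminus\{0\}$, with a homomorphism $\mathcal{D}'\rightarrow\mathcal{D}$. For an \'etale homomorphism $R'\rightarrow R$ of smooth algebras, the restriction maps $HH^i(R,R)\rightarrow HH^i(R',R)$ in Hochschild cohomology are bijective. Using this for $i=1,2$, order by order in $\hbar$, we see that on affine open subsets each element of $I$ lifts uniquely to an automorphism of $\mathcal{D}$ fixing $\mathcal{D}'$. For $t=0$ the lift is Poisson, since the bracket extends uniquely from $\mathcal{D}'$ to $\mathcal{D}$. By uniqueness, the lifts glue to an action of $I$ that commutes with $\C^\times$. Since $\hat\Sigma$ is normal, passing to global sections gives an action of $I$ on $\A$ that fixes $\A'$. Comparing associated graded algebras, we get $\A'=\A^I$.

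(3) The first claim holds because $\iota^0$ is graded. For a central element $c=1+\sum_{\gamma\neq1}c_\gamma\gamma$ of $\C\Gamma$, the spherical subalgebra of $\C\langle x,y\rangle\#\Gamma/(xy-yx-c)$ is the quantization of $\Sigma$ with parameter
$$|\Gamma|^{-1}\sum_N\operatorname{tr}_N(c)\,\varpi_N,$$
see \cite[Proposition 3.17]{L1}. Here $N$ runs over the nontrivial irreducible $\Gamma$-modules, and $\varpi_N$ are the corresponding fundamental weights. If $c\in\C\hat\Gamma$, this algebra consists of the $I$-invariants in the analogous algebra for $\hat\Gamma$. Take $c=\sum_{\gamma\in\hat\Gamma}\gamma$. The parameter for $\hat\Gamma$ is $0$. The parameter for $\Gamma$ is $|I|^{-1}\sum_N(\dim N^{\hat\Gamma})\varpi_N$, which is nonzero if $I\neq1$.

(4) Choose an $F$-stable graded subspace $M\subset\C[B(\Sigma)]$ that freely generates this algebra. The map $\iota^{1*}-\iota^{0*}$ is $F$-equivariant and strictly lowers degrees. By (1), $\iota^{0*}$ has a graded $F$-equivariant linear section $s$. Define
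$$\phi^*(m):=m+s(\iota^{1*}m-\iota^{0*}m),\qquad m\in M.$$
This extends to a filtered algebra endomorphism with $\gr\phi^*=\id$, hence to an automorphism. The equality $\iota^{0*}\phi^*=\iota^{1*}$ holds on $M$, hence everywhere.
\end{proof}

\subsection{Local parameters}
Let $\chi_1,\ldots,\chi_r$ represent the orbits of codimension $2$ in $\overline\Orb$. Write $S_k$, $Q_k$ and $\bullet_{\dagger,k}$ for the slice, the reductive centralizer and the restriction functor at $\chi_k$. Let $Y_H\subset X_H$ be the preimage of $\{\chi_1,\ldots,\chi_r\}$. This is a finite set, and $Y_H=Y_1/H$. The preimage of $S_k$ in $X_H$ has one connected component $\Sigma_y$ for each $y\in Y_H$ over $\chi_k$. This component is a two-dimensional conical symplectic singularity, so $\Sigma_y=\C^2/\Gamma_y$, where $\Gamma_y$ may be trivial.

Let $\A$ be the $t$-deformation of $X_H$ with parameter $p$. Then $\A_{\dagger,k}=\bigoplus_y\A_y$, where $y$ runs over the points above $\chi_k$ and $\A_y$ is a $t$-deformation of $\Sigma_y$. Let $p_y\in B(\Sigma_y)$ be the parameter of $\A_y$. Let $p_0\in H^2(\Orb_H,\C)$ be the period of the restriction of $\A$ to $\Orb_H$. The next proposition restates results of \cite{N1,N2,L1} in this notation.

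\begin{Prop}\label{Prop:local}
The map $p\mapsto(p_0,(p_y)_{y\in Y_H})$ does not depend on $t$. It identifies $B_H$ with the variety of all collections such that $p_{gy}=gp_y$ whenever $y$ lies over $\chi_k$ and $g\in Q_k$.
\end{Prop}
\begin{proof}
Let $\tilde X\rightarrow X_H$ be a $\Q$-factorial terminalization, and let $\lambda\in H^2(\tilde X^{reg},\C)$ represent $p$. The preimage of $\Sigma_y$ in $\tilde X$ is the minimal resolution $\tilde\Sigma_y$. We claim that $p_0=\lambda|_{\Orb_H}$ and that $p_y$ is represented by $\lambda|_{\tilde\Sigma_y}$.

For $t=0$, the algebra $\A$ is obtained from the deformation of $\tilde X$ whose fiberwise symplectic form has period $\lambda$. The preimage of $S_k$ in it is a deformation of $\bigsqcup_y\tilde\Sigma_y$ with the restricted form, and its global functions give $\A_{\dagger,k}$. The claim follows. For $t=1$, the construction of $\bullet_{\dagger,k}$ produces $\A_y$ by splitting a Weyl algebra off the completion at $y$ of the Rees algebra of $\A$. So the claim is \cite[(3.2), Proposition 3.6]{L1}.

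By \cite[Lemma 2.8]{L1} and the definition of the Namikawa-Weyl group, these restrictions identify $B_H$ with the product of $H^2(X_H^{reg},\C)=H^2(\Orb_H,\C)$ and the spaces $\param_y^\Xi/W_y^\Xi$, one for each $G$-conjugacy class of singular points $y\in Y_H$. Here $B(\Sigma_y)=\param_y/W_y$, and $\Xi$ is the monodromy group of the leaf through $y$, acting by diagram automorphisms. The orbit $Gy$ is open in this leaf and $\tilde X\rightarrow X_H$ is $G$-equivariant. So $\Xi$ is the image of the stabilizer of $y$ in $Q_k$. It remains to use the standard isomorphism $\param_y^\Xi/W_y^\Xi\cong(\param_y/W_y)^\Xi$ for groups of diagram automorphisms.
\end{proof}

\subsection{Inertia groups}
For $\hat y\in Y_1$, let $I_{\hat y}\subset A$ be its stabilizer. We call these subgroups the \emph{inertia groups}. We have $I_{a\hat y}=aI_{\hat y}a^{-1}$, and $G$-conjugate points have the same inertia group. Let $z$ be the image of $\hat y$ in $Y_A$. Then $\Sigma_z=\Sigma_{\hat y}/I_{\hat y}$, and $I_{\hat y}$ is the image of $\Gamma_z=\pi_1(\Sigma_z\setminus\{z\})$ in $A$. In classical types these coverings were studied in \cite{M}.

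\begin{Prop}\label{Prop:inertia}
The inertia groups have the following properties.
\begin{enumerate}
\item Every inertia group has order $1$, $2$ or $3$.
\item If $\Orb$ is in the list (\ref{eq:eleven}), then every transposition in $A=\Sym_n$ generates an inertia group. For $n=4,5$ there are no other nontrivial inertia groups.
\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1}. Let $\g$ be classical. Then $A$ is an elementary abelian $2$-group, trivial in type $A$. So only noncyclic groups $\Gamma_z$ for $\g=\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ need attention. By \cite{KP}, they occur only when the smaller partition is obtained by replacing two parts $(a,b)$ with $(a-2,b+2)$. Here $a,b$ are odd in the orthogonal case, and even, with $b\geqslant0$, in the symplectic case. The slice is then irreducible.

The two Jordan blocks span an orthogonal direct summand $V_1$ of $V$. By comparing dimensions, $\Sigma_z$ is a translate of the analogous slice for $V_1$. So $\Gamma_z\rightarrow A$ factors through the component group of the orbit $(a,b)$ for $\operatorname{SO}(V_1)$ or $\operatorname{Sp}(V_1)$. That group has order $2$, except in the symplectic case with $b>0$, where it is $(\Z/2\Z)^2$.

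In this last case every element $x$ of the slice for $V_1$, including the vertex, has a two-dimensional kernel. The spaces $V_1/\ker x$ with the forms $\langle xu,w\rangle$ make up an orthogonal vector bundle on $\Sigma_z$. Its orientation double cover is trivial because $\Sigma_z$ is contractible. So the image of $\Gamma_z$ lies in the kernel of the character $\det_{V_1/\ker x}$ of $(\Z/2\Z)^2$. This character is nontrivial on the element that acts by $-1$ on exactly one block. Hence the image has order at most $2$.

{\it Step 2}. Let $\g$ be exceptional. If $A$ is abelian, then $|A|\leqslant2$. If $\Orb$ is rigid, then $X_A$ is terminal by \cite[Proposition 4.5]{L1}, so all $\Gamma_z$ are trivial. We are left with the list (\ref{eq:eleven}).

{\it Step 3}. All orbits in (\ref{eq:eleven}) except $E_7(a_5)$ in $E_8$ are even. For an even orbit, the Jacobson-Morozov parabolic subgroup $P$ gives a symplectic resolution $\rho:T^*(G/P)\rightarrow X_A$. So $\dim B_A$ is the number of nonzero labels in the weighted Dynkin diagram. By the tables in \cite[Section 8.4]{CM}, this number is at most $3$, and it is $1$ if $n=4,5$.

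By Proposition \ref{Prop:local}, a singularity of type $D_m$ with $m\geqslant5$, or of type $E$, contributes at least $4$ to $\dim B_A$. So each $\Gamma_z$ is cyclic or of order $8$, and cannot map onto $\Sym_3$. If $n=4,5$, then the singular points $z\in Y_A$ are all $G$-conjugate and have type $A_1$ or $A_2$. This proves (1) for these orbits. It also shows that, for $n=4,5$, the nontrivial inertia groups are all conjugate.

Let $N\subset A$ be the normal subgroup generated by the inertia groups. Then $X_N\rightarrow X_A$ is \'etale over the union $X^\circ$ of the orbits of codimension at most $2$. Since $\rho$ is semismall, the complement of $\rho^{-1}(X^\circ)$ has codimension at least $2$. So $\rho^{-1}(X^\circ)$ is simply connected. The pullback of $X_N$ to it is connected, and hence $N=A$. In particular, some inertia group contains an odd permutation. An odd permutation of prime order in $\Sym_n$, $n\leqslant5$, is a transposition. This proves (2) for the even orbits.

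{\it Step 4}. Let $\Orb$ be $E_7(a_5)$ in $E_8$. The orbits of codimension $2$ are $D_6(a_2)$ and $E_6(a_3)+A_1$. By \cite{FJLS}, the normalized branches of the slices are $\C^2/\{\pm1\}$ and $\C^2$, respectively. This gives (1).

Consider $\mathfrak{so}_{12}\oplus\slf_2\subset\mathfrak{e}_7\subset\g$ and $e'\in\mathfrak{so}_{12}$ of type $D_6(a_2)$. The sum of $e'$ and a nonzero nilpotent element of $\slf_2$ has type $E_7(a_5)$, see the tables in \cite{So}. So the translate by $e'$ of the nilpotent cone of $\slf_2$ is a branch of the slice. Its inertia group is generated by the class of $-1\in\SL_2$, an element of $Q$. The orbit is distinguished in the Levi subalgebra of type $E_7$, so $Q^\circ$ has rank $1$ and is the other copy of $\SL_2$, the one centralizing $\mathfrak{e}_7$. Our element $-1$ does not centralize $\mathfrak{e}_7$. Hence its class in $\Sym_3$ has order $2$.
\end{proof}

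\subsection{Compatible parameters}
Let $\hat y\in Y_1$ have images $y\in Y_H$ and $z\in Y_A$. Then $\Sigma_y=\Sigma_{\hat y}/(I_{\hat y}\cap H)$. By Proposition \ref{Prop:inertia}(1),
\begin{equation}\label{eq:two_slices}
\Sigma_y=\Sigma_z\ \text{ if }I_{\hat y}\subset H,\qquad \Sigma_y=\Sigma_{\hat y}\ \text{ otherwise}.
\end{equation}
Now let $H\subset H'$, and let $y'$ be the image of $y$ in $Y_{H'}$. The covering $\Sigma_y\rightarrow\Sigma_{y'}$ is either an isomorphism or the covering $\Sigma_{\hat y}\rightarrow\Sigma_z$. In both cases it is Galois, so Section \ref{SS_Klein} attaches morphisms $\iota^t$ to it.

\begin{defi}
Parameters $p\in B_H$ and $p'\in B_{H'}$ are \emph{$t$-compatible} if
\begin{itemize}
\item $p_0$ is the pullback of $p'_0$,
\item for every $y\in Y_H$, the point $p_y$ lies in the domain of $\iota^t$, and $p'_{y'}=\iota^t(p_y)$.
\end{itemize}
\end{defi}
Each of two compatible parameters determines the other. Indeed, $\iota^t$ and the pullback in cohomology are injective, and $Y_H\rightarrow Y_{H'}$ is surjective.

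\begin{Prop}\label{Prop:gluing}
Let $p\in B_H$.
\begin{enumerate}
\item If $p$ is $t$-compatible with $p'\in B_{H'}$, then $\kappa^t_H(p)=\kappa^t_{H'}(p')$.
\item The stabilizer of $\kappa^t_H(p)$ is the largest subgroup $H'\supset H$ such that $p$ is $t$-compatible with a point of $B_{H'}$.
\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1}. The parameters of a $t$-deformation $\A$ and of a subdeformation $\A'\subset\A$ are $t$-compatible. For the first condition, periods commute with \'etale pullback by their construction, see \cite[Section 4]{BK} for $t=1$. For the second, $\bullet_{\dagger,k}$ gives filtered homomorphisms $\A'_{y'}\rightarrow\A_y$ lifting $\C[\Sigma_{y'}]\subset\C[\Sigma_y]$, and we apply Lemma \ref{Lem:Klein}(2).

{\it Step 2}. Let $p$ and $p'$ be $t$-compatible, and set $N:=\bigcap_{a\in H'}aHa^{-1}$. We construct $q\in B_N$ that is $t$-compatible with $p'$. Let $q_0$ be the pullback of $p'_0$. For $w\in Y_N$ over $y'\in Y_{H'}$, we claim that $p'_{y'}$ lies in the image of the morphism $\iota^t$ attached to $\Sigma_w\rightarrow\Sigma_{y'}$.

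This is clear if the covering is an isomorphism. Otherwise choose $\hat y$ over $w$. Then $I_{\hat y}\subset H'$ and $I_{\hat y}\not\subset N$. So there is $a\in H'$ with $I_{a\hat y}\not\subset H$. Let $y$ be the image of $a\hat y$ in $Y_H$. By (\ref{eq:two_slices}), $a$ induces an isomorphism $\Sigma_w\cong\Sigma_y$ over $\Sigma_{y'}$. The claim follows from $p'_{y'}=\iota^t(p_y)$.

Let $q_w$ be the unique preimage of $p'_{y'}$. By uniqueness, the collection $(q_0,(q_w))$ is invariant under the groups $Q_k$ and under $H'$. By Proposition \ref{Prop:local}, it defines a point $q\in B_N$ fixed by $H'/N$.

{\it Step 3}. By (D2), $H'/N$ acts on the $t$-deformation $\A$ of $X_N$ with parameter $q$. Choose the comoment map with values in $\A^{H'}$. Then $\A^{H'}\subset\A^H\subset\A$ are subdeformations. By Step 1, the parameter of $\A^{H'}$ is compatible with $q$, so it is $p'$. The parameter of $\A^H$ is then compatible with $p'$, so it is $p$. Now (1) follows from Lemma \ref{Lem:descent}(1).

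{\it Step 4}. If $p$ is compatible with a point of $B_{H'}$, then $H'$ fixes $\kappa^t_H(p)$ by (1). The stabilizer itself has this property by Lemma \ref{Lem:descent}(2) and Step 1. This proves (2).
\end{proof}

\section{Orbit method}\label{S_orbit}
\subsection{Fibers of $\J$}
Let $J_0\in\Prim_\Orb(\g)$ be the kernel of the homomorphism from $\U$ to the canonical quantization of $X_1$. In the language of \cite{LMM}, this is the unipotent ideal of the cover $G/G_\chi^\circ$.

\begin{Thm}\label{Thm:fibers}
The map $\J$ is injective on $Z(\Orb)/G$ if and only if $A$ is abelian or $\Orb$ is rigid. In the remaining cases, listed in (\ref{eq:eleven}), the fiber $\J^{-1}(J_0)$ consists of exactly $n-1$ coadjoint orbits, where $A=\Sym_n$.
\end{Thm}
\begin{proof}
The abelian case is Step 4 of the proof of \cite[Theorem 5.3]{L1}. If $\Orb$ is rigid, then $Z(\Orb)=\Orb$. So let $\Orb$ be in (\ref{eq:eleven}).

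{\it Step 1}. The point $v_0:=\kappa^1_1(0)$ is fixed by $A$, and $J_0=J(v_0)$. For $H\subset A$, let $\epsilon_H\in B_H$ be the parameter of the $H$-invariants in the canonical quantization of $X_1$. It is $1$-compatible with $0\in B_1$, and $\kappa^1_H(\epsilon_H)=v_0$. Thus its period on $\Orb_H$ is zero, and for $\hat y$ over $y\in Y_H$ we have
\begin{equation}\label{eq:epsilon}
(\epsilon_H)_y=\begin{cases}\iota^1(0)&\text{if }1\neq I_{\hat y}\subset H,\\ 0&\text{otherwise},\end{cases}
\end{equation}
where $\iota^1$ is attached to $\Sigma_{\hat y}\rightarrow\Sigma_z$.

Set $x_H:=\kappa^0_H(\epsilon_H)$, so that $ax_H=x_{aHa^{-1}}$. Let $x\in\E^0$ have stabilizer $H$. By Proposition \ref{Prop:kappa}(5) and the injectivity of $\kappa^1_H$, we have $\J(Gx)=J_0$ if and only if $x=x_H$. So $\J^{-1}(J_0)$ is in bijection with the conjugacy classes of subgroups $H$ such that $A_{x_H}=H$.

{\it Step 2}. Let $H^{in}$ be the subgroup generated by the inertia groups contained in $H$. We claim that
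$$A_{x_H}=N_A(H^{in}).$$
Let $H'\supset H$, and let us look for $p'\in B_{H'}$ that is $0$-compatible with $\epsilon_H$. Each point $\hat y$ over $y'\in Y_{H'}$ prescribes a value of $p'_{y'}$. By (\ref{eq:epsilon}) and the equality $\iota^0(0)=0$, this value is $\iota^1(0)$ if $1\neq I_{\hat y}\subset H$, and $0$ otherwise. The points over $y'$ form one $H'$-orbit, and $\iota^1(0)\neq0$ by Lemma \ref{Lem:Klein}(3). So the prescriptions are consistent if and only if conjugation by $H'$ preserves the set of inertia groups contained in $H$. This means that $H'$ normalizes $H^{in}$. A consistent collection is automatically invariant under the groups $Q_k$. The claim now follows from Proposition \ref{Prop:gluing}(2).

{\it Step 3}. It remains to count the conjugacy classes of subgroups with $H=N_A(H^{in})$. We use Proposition \ref{Prop:inertia}(2). For $n=3$, the solutions are $\Sym_2$ and $\Sym_3$. For $n=4,5$, the group $H^{in}$ is generated by the transpositions in $H$, so it is conjugate to a Young subgroup $\Sym_\nu$. The normalizer of $\Sym_\nu$ contains no further transpositions exactly when $\nu$ has at most one part equal to $1$. These partitions are $(4),(3,1),(2,2)$ for $n=4$, and $(5),(4,1),(3,2),(2,2,1)$ for $n=5$. In each case there are $n-1$ solutions.
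\end{proof}

Every exceptional type occurs in (\ref{eq:eleven}), so we get the following corollary.

\begin{Cor}
The map $\J:\g^*/G\rightarrow\Prim(\g)$ is injective if and only if $\g$ is classical.
\end{Cor}

\begin{Ex}\label{Ex:G2}
Here is a check for $G_2$ that does not use Sections \ref{S_covers} and \ref{S_slices}. Let $\alpha_1$ be the short simple root and $\alpha_2$ the long one, so that $\varpi_1=2\alpha_1+\alpha_2$ and $\varpi_2=3\alpha_1+2\alpha_2$. Let $\Omega_i$ be the semisimple orbit through $\varpi_i/2$. These two orbits are distinct and have dimension $10$.

For a semisimple element $\xi$ with stabilizer $\lf$, Losev's algebra consists of the global sections of the quantization of $T^*(G/P)$ with period $\xi$. These are the differential operators twisted by $\xi$ and by half the canonical class, see \cite[Section 4]{BPW}. So the central character is $\xi+\rho_\lf$. For $\Omega_1$ and $\Omega_2$ we get
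$$\tfrac12\varpi_1+\tfrac12\alpha_2=\alpha_1+\alpha_2,\qquad \tfrac12\varpi_2+\tfrac12\alpha_1=2\alpha_1+\alpha_2.$$
Both are short roots, so both are conjugate to $\varpi_1$.

At a regular integral central character of $G_2$ there are four primitive ideals, one for each $\tau$-invariant. By the translation principle, see \cite{Ja}, there are exactly two at $\varpi_1$, and one of them is minimal. Neither $\J(\Omega_1)$ nor $\J(\Omega_2)$ is minimal, since their associated varieties have dimension $10$. Therefore $\J(\Omega_1)=\J(\Omega_2)$.
\end{Ex}

\subsection{The Katsylo variety and one-dimensional representations}
Let $\Orb$ again be arbitrary. Consider the closed $A$-stable subvariety
$$\E^{cov}:=\bigcup_{H\subset A}\kappa^1_H(B_H)\subset\E^1.$$
By Proposition \ref{Prop:kappa}(5), we also have $\E^0=\bigcup_H\kappa^0_H(B_H)$. In particular, the irreducible components of both varieties are affine spaces.

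\begin{Thm}\label{Thm:Katsylo}
There are filtered automorphisms $\Phi_H$ of $B_H$ with $\gr\Phi_H=\id$, and an $A$-equivariant homeomorphism $\Psi:\E^0\rightarrow\E^{cov}$, such that
\begin{equation}\label{eq:Psi}
\Psi\circ\kappa^0_H=\kappa^1_H\circ\Phi_H\quad\text{for all }H\subset A.
\end{equation}
In particular, $\Psi$ is an isomorphism on each irreducible component. If $A$ is abelian, then $\Psi$ is an isomorphism of varieties.
\end{Thm}
\begin{proof}
{\it Step 1}. Let $z\in Y_A$ lie over $\chi_k$, and let $\hat y\in Y_1$ lie over $z$. The stabilizer $F$ of $\hat y$ in $Q_k\times A$ is reductive, normalizes $I_{\hat y}$, and maps onto the stabilizer of $z$ in $Q_k$. Lemma \ref{Lem:Klein}(4), applied to $\Sigma_{\hat y}\rightarrow\Sigma_z$, gives an $F$-equivariant automorphism $\phi_z$ of $B(\Sigma_z)$. It is the identity if $I_{\hat y}=1$. We make this choice for one point $z$ in each $Q_k$-orbit, and set $\phi_{gz}:=g\phi_zg^{-1}$. The coverings attached to different points over $z$ are isomorphic over $\Sigma_z$. So $\phi_z\iota^0=\iota^1$ holds for all of them.

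Using (\ref{eq:two_slices}) and Proposition \ref{Prop:local}, define $\Phi_H$ by
$$(\Phi_Hp)_0=p_0,\qquad(\Phi_Hp)_y=\begin{cases}\phi_z(p_y)&\text{if }I_{\hat y}\subset H,\\ p_y&\text{otherwise}.\end{cases}$$
This is a filtered automorphism of $B_H$ with $\gr\Phi_H=\id$. We have $\Phi_{aHa^{-1}}(ap)=a\Phi_H(p)$ for all $a\in A$.

{\it Step 2}. Let $H\subset H'$. We claim that $p$ and $p'$ are $0$-compatible if and only if $\Phi_Hp$ and $\Phi_{H'}p'$ are $1$-compatible. The condition on $p_0$ is unchanged. For the condition at $y$ there are three cases.
\begin{itemize}
\item If $I_{\hat y}\subset H$, it reads $p'_{y'}=p_y$, and $\phi_z$ is applied to both sides.
\item If $I_{\hat y}\not\subset H'$, it reads $p'_{y'}=p_y$, and neither side changes.
\item Otherwise $p_y$ does not change, and $p'_{y'}=\iota^0(p_y)$ is equivalent to $\phi_z(p'_{y'})=\iota^1(p_y)$.
\end{itemize}
This proves the claim. By Proposition \ref{Prop:gluing}(2), the points $\kappa^0_H(p)$ and $\kappa^1_H(\Phi_Hp)$ always have the same stabilizer.

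{\it Step 3}. For $x\in\E^0$ with stabilizer $H'$, write $x=\kappa^0_{H'}(p')$ and set $\Psi(x):=\kappa^1_{H'}(\Phi_{H'}p')$. The map $\Psi$ is $A$-equivariant. It preserves stabilizers by Step 2, and it is injective on the set of points with a given stabilizer. So it is injective.

Suppose that also $x=\kappa^0_H(p)$. By Proposition \ref{Prop:gluing} and the injectivity of $\kappa^0_{H'}$, the parameters $p$ and $p'$ are $0$-compatible. Step 2 and Proposition \ref{Prop:gluing}(1) give $\kappa^1_H(\Phi_Hp)=\Psi(x)$. This proves (\ref{eq:Psi}). So $\Psi$ is a bijection onto $\E^{cov}$. It maps each of the finitely many closed subsets $K_H:=\kappa^0_H(B_H)$ isomorphically onto a closed subset. Hence it is a homeomorphism.

{\it Step 4}. Let $A$ be abelian. We show that a function on $\E^0$ is regular if its restriction to every $K_H$ is regular. Number the subgroups $H_1,H_2,\ldots$ of $A$ so that their orders do not increase. By induction on $j$, it is enough to show that the scheme theoretic intersection of $K_{H_j}$ and $K':=\bigcup_{i<j}K_{H_i}$ is reduced.

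The variety $\E^0$ lies in the affine space $T:=S^{Q^\circ}$, on which $A\times\C^\times$ acts. The subvariety $K_{H_j}$ is smooth and stable under this diagonalizable group, and $\C^\times$ is contracting. So there is a system of semi-invariant polynomial coordinates on $T$ in which $K_{H_j}$ is a coordinate subspace. In these coordinates $T':=\bigcup_{i<j}T^{H_i}$ is a union of coordinate subspaces. Hence the scheme $K_{H_j}\cap T'$ is reduced. It contains $K_{H_j}\cap K'$ as a closed subscheme. For any point $x\in K_{H_j}\cap T'$, the group $A_x$ strictly contains $H_j$, so $x\in K_{A_x}\subset K'$. Thus the two intersections coincide, as needed.

It follows that $\Psi$ is a morphism. The graded algebra $\C[\E^0]$ embeds into $\prod_H\C[B_H]$. By (\ref{eq:Psi}) and Proposition \ref{Prop:kappa}(3), the homomorphism $\Psi^*:\Walg\rightarrow\C[\E^0]$ is filtered, and its associated graded is the restriction $\C[S]\rightarrow\C[\E^0]$. So $\Psi^*$ is surjective and $\Psi$ is a closed embedding.
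\end{proof}

\begin{Cor}\label{Cor:classical}
If $\g$ is classical, then the variety $\E^1$ of one-dimensional representations of $\Walg$ is $A$-equivariantly isomorphic to the Katsylo variety $\E^0$.
\end{Cor}
\begin{proof}
By \cite[Theorem 1.2]{T}, the ideal $J(v)$ lies in the image of $\J$ for every $v\in\E^1$. By Proposition \ref{Prop:kappa}(5) and (W3), this gives $\E^{cov}=\E^1$. The group $A$ is abelian, so Theorem \ref{Thm:Katsylo} applies.
\end{proof}

\subsection{The corrected map}
For a coadjoint orbit $\Omega\subset Z(\Orb)$, pick $x\in\Omega\cap S$ and set
$$\J'(\Omega):=J(\Psi(x)).$$
By (W1) and the equivariance of $\Psi$, this does not depend on $x$.

\begin{Thm}\label{Thm:corrected}
The map $\J':\g^*/G\rightarrow\Prim(\g)$ has the following properties.
\begin{enumerate}
\item It is injective.
\item Its image is the set of kernels of the comoment maps $\U\rightarrow\A$, where $\A$ is a filtered quantization of the algebra of functions on a connected finite cover of a nilpotent orbit.
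\item It maps $Z(\Orb)/G$ homeomorphically onto a closed subset of $\Prim_\Orb(\g)$, taken with the Jacobson topology.
\item $\J'(\Omega)$ is the kernel of the homomorphism from $\U$ to a completely prime Dixmier algebra that is isomorphic to $\C[\Omega]$ as a $G$-module. The multiplicity of $\U/\J'(\Omega)$ along $\Orb$ equals $|\Omega\cap S|$.
\item $\J'=\J$ on $Z(\Orb)/G$ if all inertia groups of $\Orb$ are trivial.
\end{enumerate}
\end{Thm}
\begin{proof}
The associated variety of $\J'(\Omega)$ determines $\Orb$. On $Z(\Orb)/G$, the map $\J'$ is the composition
$$Z(\Orb)/G\cong\E^0/A\xrightarrow{\ \Psi\ }\E^{cov}/A\hookrightarrow\Prim_\Orb(\g).$$
This proves (1). By Proposition \ref{Prop:kappa}(2), it also proves (2) for $G$-equivariant covers. An arbitrary cover is equivariant for the simply connected group. Passing to the invariants of its center turns a quantization of that cover into a quantization of some $X_H$, without changing the kernel.

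For (3), we need to show that $J:\E^{cov}\rightarrow\Prim_\Orb(\g)$ is continuous and closed. Let $\I\subset\U$ be an ideal. Let $\A$ be the quantization of $X_H$ with parameter $p$, and let $v=\kappa^1_H(p)$. Since $\gr\A$ is a domain, $\bullet_\dagger$ kills no nonzero sub-bimodule of $\A$. So $\I\subset J(v)$ if and only if $v$ vanishes on the $Q$-stable ideal $\I_\dagger$. This is a closed condition on $v$, which gives continuity.

Now let $C\subset B_H$ be closed, and let $\I$ be the kernel of $\U\rightarrow\A^1_{X_H}\otimes_{\C[B_H]}\C[C]$. By (\ref{eq:split_q}) and exactness, $\I_\dagger$ is the ideal in $\Walg$ of the closed subvariety $A\cdot\kappa^1_H(C)\subset\E^1$. By (W3), the ideals in $\Prim_\Orb(\g)$ that contain $\I$ are exactly the ideals $J(v)$ with $v\in\kappa^1_H(C)$. Every closed subset of $\E^{cov}$ is a finite union of sets $\kappa^1_H(C)$, so $J$ is closed.

For (4), let $H=A_x$ and $x=\kappa^0_H(p)$. Take the quantization of $X_H$ with parameter $\Phi_Hp$. Both this algebra and $\C[\Omega]$ have associated graded $\C[X_H]$, which gives the first claim. The multiplicity is $\dim\Walg/\J'(\Omega)_\dagger=|A\cdot\Psi(x)|=|A\cdot x|=|\Omega\cap S|$.

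Finally, under the assumption of (5) all $\Phi_H$ are identities, and we use Proposition \ref{Prop:kappa}(5).
\end{proof}

\subsection{Dependence on choices and the remaining representations}
\begin{Rem}
In general, $\J'$ depends on the choice of the automorphisms $\phi_z$. For the orbits in (\ref{eq:eleven}) they are unique. Indeed, for the ten even orbits the Namikawa-Weyl group is $N_G(L)/L$, where $L$ is a Levi subgroup of the Jacobson-Morozov parabolic, \cite[Proposition 4.7]{L1}. By \cite{Ho}, it has type $A_1$, $A_1\times A_1$, $B_2$ or $G_2\times A_1$. The factor $G_2$ has trivial inertia, since triality preserves no subgroup of index $2$ in the quaternion group. So, for all eleven orbits, nontrivial inertia occurs only when $\Gamma_z$ is cyclic of order $2$, $3$ or $4$. In the last two cases the monodromy is nontrivial.

Let $e_j$, $2\leqslant j\leqslant|\Gamma_z|$, be the elementary symmetric functions on $B(\Sigma_z)$. Equivariance forces $\phi_z^*$ to have the form
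$$e_2\mapsto e_2+a,\qquad e_3\mapsto e_3,\qquad e_4\mapsto e_4+be_2+c,$$
and $\phi_z\iota^0=\iota^1$ determines the constants. For $|\Gamma_z|=2$ the correction is just a shift of the Casimir element of $\slf_2$.

So one gets a map free of all choices by using $\J'$ for the orbits in (\ref{eq:eleven}) and $\J$ for all others. By \cite[Sections 5.3, 5.4]{L1}, this map still satisfies (1) and (2) of Theorem \ref{Thm:corrected}.
\end{Rem}

\begin{Rem}
In exceptional types $\E^{cov}$ can be smaller than $\E^1$. For six rigid orbits there are two ideals of the form $J(v)$, while $Z(\Orb)/G$ is a point, see \cite[Introduction]{T}. So no map sending each $Z(\Orb)/G$ to $\Prim_\Orb(\g)$ can reach all these ideals. Related examples for induced orbits are given in \cite{BG}. We do not classify the points of $\E^1\setminus\E^{cov}$. We also leave open whether the homeomorphism $\Psi$ is an isomorphism of varieties for all the orbits in (\ref{eq:eleven}).
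\end{Rem}

\end{document}
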